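# A short proof of splash and splat singularities for water waves with surface tension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castro, Córdoba, Fefferman, Gancedo and Gómez-Serrano proved that a periodic water wave with surface tension can touch itself in finite time, at a point or along an arc. We give a short proof that includes existence and uniqueness and quotes no result about water waves. In conformal variables, one complex integrating factor reduces the energy estimate to integration by parts.

## 1. The theorem

Identify $\mathbb R^2$ with $\mathbb C$, let $\mathbb T=\mathbb R/2\pi\mathbb Z$, and fix $\tau>0$ and $g\in\mathbb R$. The water occupies a domain $\Omega(t)$ with boundary $z(\alpha,t)$. A prime or $\partial$ denotes $\partial_\alpha$, or the complex derivative of a holomorphic function. The equations are

$$
\begin{aligned}
&v_t+(v\cdot\nabla)v=-\nabla p-ig,\qquad \operatorname{div}v=\operatorname{curl}v=0 &&\text{in }\Omega(t),\\
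&(z_t-v)\cdot iz'=0,\qquad p=-\tfrac{\tau}{2}\kappa &&\text{on }\partial\Omega(t),
\end{aligned}\tag{1}
$$

where $\kappa=\operatorname{Im}(z''/z')/|z'|$ is the curvature. Throughout, $k\ge5$ is an integer or $\infty$.

A *profile* of class $H^k$ is a pair $(\Omega,z)$ such that:

- $\Omega$ is open, connected, $2\pi$-periodic and bounded above, and contains a lower half-plane;
- $z-\alpha\in H^k(\mathbb T)$, $z'\neq0$ and $\partial\Omega=z(\mathbb R)$;
- the water lies to the right of $z$: for some $\epsilon_0>0$, $z-i\epsilon z'$ takes values in $\Omega$ whenever $0<\epsilon<\epsilon_0$.

Its *contact set* is $K=\{\alpha: z(\alpha)=z(\beta)\text{ for some }\beta\ne\alpha\}$. The splash and splat curves of [3] are profiles with $K\neq\emptyset$.

A *velocity* on a profile is a periodic field $v$ with $\bar v$ holomorphic, finite energy per period, and $v\circ z\in H^{k-3/2}(\mathbb T)$. Boundary values are attained continuously from the water side of each sheet.

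A *solution of class $H^k$* on an interval $I$ is a family of profiles without contact, with velocities and pressures, that satisfies (1) and

$$z-\alpha\in C(I;H^k)\cap C^1(I;C^2),\qquad v\circ z\in C(I;H^{k-3/2}).\tag{2}$$

Solutions are classical: up to the boundary, $v$ is $C^1$ in space-time and $p$ is $C^1$ in space.

**Theorem.** *Let $(\Omega_*,z_*)$ be a profile of class $H^k$ with contact set $K\ne\emptyset$. The velocities $v_*$ with $v_*\cdot iz_*'>0$ on $K$ form a nonempty open cone. For each of them there are $T_s>0$ and a solution of class $H^k$ on $[0,T_s)$ with the following properties.*

1. *For each $t<T_s$ the arc-chord condition $|z(\alpha,t)-z(\beta,t)|\ge c(t)|\alpha-\beta|$ holds with $c(t)>0$.*
2. *The regularity (2) holds on $[0,T_s]$. At time $T_s$ the velocity is $v_*$ and the curve is a reparametrization of $z_*$.*
3. *Up to reparametrization, it is the only solution of class $H^5$ with its initial data.*

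**Examples.** Let $S\subset(0,1)$ be compact and nonempty. Choose a smooth $\xi:(0,1)\to[0,\pi)$ with zero set $S$, equal to $\sqrt y$ near $0$ and to $\pi-\sqrt{1-y}$ near $1$. Put $\xi(0)=0$ and

$$\Omega_*=\{y<0\}\cup\{0\le y<1,\ \operatorname{dist}(x,2\pi\mathbb Z)>\xi(y)\}.$$

The boundary runs up $x=\xi(y)$, down $x=2\pi-\xi(y)$, and so on periodically. This is a $C^\infty$ profile that touches itself exactly on $2\pi\mathbb Z\times S$. A point $S$ gives a splash and an interval gives a splat. The Theorem therefore contains the main theorem of [3], Theorem 1.1, for every $k\geq5$ and $\tau>0$.

### Previous work

Splash and splat singularities were constructed for $\tau=0$ in [2], and the idea of solving backward from the contact is due to its authors. They treated $\tau>0$ in [3]. That proof opens the domain by the map $(\tan(w/2))^{1/2}$ and uses a transformed Birkhoff–Rott system with an implicit equation for the vorticity. It needs a three-parameter regularization and imports part of its estimates from earlier papers.

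Coutand and Shkoller [5] treat three-dimensional flows by approximating the singular domain and applying their Lagrangian well-posedness theory. They indicate how surface tension can be included. Luo and Yang [9] carry out such a construction with surface tension and a magnetic field, also quoting a local existence theorem. Stationary splashes are constructed in [4].

Conformal variables go back to Ovsyannikov and were developed by Wu [13] and others. The system below is that of Dyachenko [6]. Agrawal [1] observes that the conformal system allows self-intersections, and proves its well-posedness on the line with weighted energies adapted to sharp crests. Ifrim and Tataru [8] and Wan [12] obtain finer estimates in these variables by normal forms and paradifferential calculus.

### What is new

The contribution is the proof. We show that the linearized system and the differentiated systems have one common differential form, whose subprincipal coefficients are exact derivatives (Lemma 4). An integrating factor removes these terms (Lemma 5). This one estimate gives existence, uniqueness and higher regularity, with ordinary viscosity as the only regularization. There are no singular integrals on curves, arc-chord estimates, normal forms or paradifferential operators.

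Integrating factors are a familiar device for dispersive equations; see [7]. The compactness and continuity arguments follow the usual pattern, as in [10].

We use Sobolev calculus on $\mathbb T$ and textbook analysis. We also use the Kellogg–Warschawski theorem [11, Theorems 3.5 and 3.6]: *a conformal map of the disc onto a domain bounded by a regular $C^3$ Jordan curve extends to a $C^2$ diffeomorphism of the closures.*

As in Theorem 1.1 of [3], the setting is periodic and $T_s$ may depend on $\tau$. We do not reprove the separate estimates of [3, §5] that are uniform in $\tau$.

## 2. Conformal variables

Let $\Pi=\{\operatorname{Im}w<0\}$. For a function $a$ on $\mathbb T$, write $a_j$ for its Fourier coefficients and $\|a\|_s$ for its $H^s$ norm. If $a_j=0$ for $j>0$, we identify $a$ with its holomorphic extension to $\Pi$. Put

$$H^s_-=\{a\in H^s: a_j=0\text{ for }j\ge0\},\qquad \mathcal H=H^2_-\oplus i\mathbb R .$$

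Let $P$ be the Fourier multiplier equal to $1,\frac12,0$ for $j<0$, $j=0$, $j>0$ respectively. Then $2\operatorname{Re}Pa=a$ for real $a$. Also $a=2P\operatorname{Re}a$ on $H^s_-$, and $a=2iP\operatorname{Im}a$ on $H^s_-\oplus i\mathbb R$.

**Lemma 1.** *For a profile of class $H^k$ there is a unique conformal map $Z$ of $\Pi$ onto $\Omega$ with $Z-w\in\mathcal H$. We have $Z'=e^f$ with $f\in H^{k-1}_-$. On $\mathbb R$, $Z=z\circ h$ for an increasing diffeomorphism $h$ with $h-\alpha\in H^k$. The map $v\mapsto W=\bar v\circ Z$ is an isomorphism from velocities onto $H_-^{k-3/2}$.*

*Proof.* The set $e^{-i\Omega}\cup\{0\}$ is a bounded domain with connected boundary, so it is simply connected. Let $\Psi$ be its Riemann map with $\Psi(0)=0$ and $\Psi'(0)>0$. The normalization forces

$$Z(w)=w+i\log(\Psi(\zeta)/\zeta),\qquad \zeta=e^{-iw},$$

with the logarithm real at $\zeta=0$. This maps $\Pi$ conformally onto $\Omega$.

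For a short parameter interval $J$, choose a $C^3$ Jordan domain $D\subset\Omega$ that borders $z(J)$ on its right. Let $\chi:\Pi\to D$ be conformal, with $\chi(\infty)\notin z(J)$. Then $Z^{-1}\circ\chi$ maps $\Pi$ into $\Pi$, and its imaginary part tends to zero on $\chi^{-1}(z(J))$. By reflection it extends analytically there, with positive derivative.

By Kellogg–Warschawski, the one-sided value of $Z^{-1}$ at $z(\alpha)$ is therefore a $C^2$ function of $\alpha$ with positive derivative. It commutes with translation by $2\pi$. Let $h$ be its inverse. Then $Z\in C^2(\overline\Pi)$, $Z'\ne0$, and $Z=z\circ h$ on $\mathbb R$. The function $f=\log Z'$ vanishes at $-i\infty$ and satisfies

$$f=2iP\big((\arg z')\circ h\big),\qquad h'=e^{\operatorname{Re}f}/|z'\circ h|.\tag{3}$$

If $h-\alpha\in H^j$ with $2\le j\le k-1$, then (3) gives $f\in H^j$ and $h-\alpha\in H^{j+1}$. Induction gives the stated regularity.

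Finally, composition with $h$ preserves $H^{k-3/2}$. A periodic holomorphic $W$, continuous up to $\mathbb R$, is square integrable on a period of $\Pi$ exactly when it has only negative frequencies. ∎

Write $f=\ell+i\theta$ and

$$R=e^{-f},\qquad \kappa=|R|\theta',\qquad U=P(\bar RW-R\bar W),\qquad b=U+R\bar W .$$

Since $U=2iP\operatorname{Im}(\bar RW)$, we have on $\mathbb R$

$$\operatorname{Im}U=\operatorname{Im}(\bar RW)=-|R|^2\,(v\circ Z)\cdot iZ'.\tag{4}$$

In particular, $b$ is real.

**Lemma 2.** *Consider a family of profiles without contact and of velocities. Suppose $Z-w$ is $C^1$ in time with values in $\mathcal H$, and $v$ is $C^1$ up to the boundary. Then (1) holds for some pressure if and only if*

$$Z_t=-UZ',\qquad W_t=-UW'+ig(1-R)+R\,\partial P(\tau\kappa-|W|^2).\tag{5}$$

*Proof.* The kinematic condition says $\operatorname{Im}(RZ_t)=\operatorname{Im}(R\bar W)=-\operatorname{Im}U$. Both $RZ_t$ and $U$ lie in $\mathcal H$, so this is equivalent to $RZ_t=-U$.

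Put $B=(p+gy+\frac12|v|^2)\circ Z$. Euler's equation is $v_t+\nabla(p+gy+\frac12|v|^2)=0$. By the chain rule, its conjugate is

$$Z'(W_t+UW')=-2\partial_wB .$$

The left side has only negative frequencies, and on $\mathbb R$ the right side has real part $-B'$. Hence $W_t+UW'=-2RPB'$. On $\mathbb R$,

$$2B=-\tau\kappa+2g\operatorname{Im}Z+|W|^2,\qquad 2P\operatorname{Im}Z'=-i(Z'-1),$$

which gives (5). Conversely, given (5), define $B$ as the bounded harmonic function with these boundary values. This defines $p$, and the steps reverse. ∎

Differentiating the first equation of (5) gives a closed system for $u=(f,W)$:

$$u_t=N(u):=\Big(-U'-Uf',\ \ -UW'+ig(1-R)+R\,\partial P(\tau\kappa-|W|^2)\Big).\tag{6}$$

Conversely, let $u$ solve (6) and define $Z$ from its value at one time by $Z_t=-Ue^f$. The conditions $Z'=e^f$ and $Z-w\in\mathcal H$ then persist, because $-(Ue^f)'=(e^f)_t$ and $Ue^f\in\mathcal H$.

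System (6) makes sense whether or not $Z$ is injective. It is invariant under $(t,f,W)\mapsto(-t,f,-W)$.

## 3. Solving the system

Put $\sigma=\tau/2$ and $X^s=H_-^{s+1}\times H_-^{s+1/2}$. We use the norm of $X^s$ also for pairs with arbitrary frequencies.

Recall that $H^s$ is an algebra for $s>1/2$, and that multiplication by an $H^1$ function is bounded on $H^s$ for $|s|\le1$. For $s\ge3/2$, the usual product rules show that $N:X^s\to X^{s-3/2}$ is smooth over $\mathbb R$, with derivatives bounded on bounded sets. Constants below may depend on $\tau$, $g$ and the integer $n$.

**Lemma 3.** $\ \|P(ca)-cPa\|_1\le C\|c\|_3\|a\|_{-1}$.

*Proof.* The $j$-th coefficient is $\sum_l(P_j-P_l)c_{j-l}a_l$. A term vanishes unless $jl\le0$, and then $\langle j\rangle\langle l\rangle\le\langle j-l\rangle^2$, where $\langle j\rangle=(1+j^2)^{1/2}$. Apply Young's inequality and $\sum\langle j\rangle^2|c_j|\le C\|c\|_3$. ∎

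For $n\ge0$ define a differential operator, with coefficients depending on $u$, by

$$L_n\binom FV=\binom{-bF'-\bar R\,(V'+\lambda'V)}{-bV'-i\sigma R|R|\,(F''+\mu'F')},\qquad
\begin{aligned}\lambda&=f-(n+1)\bar f,\\ \mu&=-(n+1)f-n\ell .\end{aligned}$$

**Lemma 4.** *(a) For $n\ge3$ and smooth $u$,*

$$\|\partial^nN(u)-L_n\partial^nu\|_{X^0}\le C\big(\|u\|_{X^{\max(3,n-1)}}\big)\,(1+\|u\|_{X^n}).$$

*(b) For $u,\phi\in X^3$,*

$$\|DN(u)\phi-L_0\phi\|_{X^0}\le C(\|u\|_{X^3})\,\|\phi\|_{X^0}.$$

*Proof.* (a) Put $(F,V)=\partial^nu$, and write $\equiv$ for equality up to terms controlled in $H^1$. The norm $\|u\|_{X^n}$ controls, in the algebra $H^1$, the functions

$$\partial^jf,\ \partial^jR,\ \partial^j|R|\quad(j\le n),\qquad \partial^jW,\ \partial^jU,\ \partial^jP\kappa\quad(j\le n-1).$$

So products of these and their conjugates can be discarded. Since $R'=-Rf'$ and $|R|'=-|R|\ell'$, the Leibniz rule leaves

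$$
\begin{aligned}
\partial^n(\bar RW)&\equiv\bar RV,\\
\partial^{n+1}(\bar RW)&\equiv\bar R\big(V'-(n+1)\bar f'V\big)-\bar RW\bar F',\\
2i\,\partial^n\kappa&\equiv|R|(F-\bar F)',\\
2i\,\partial^{n+1}\kappa&\equiv|R|\big[(F-\bar F)''-(n+1)\ell'(F-\bar F)'-i\theta'(F+\bar F)'\big].
\end{aligned}
$$

The coefficients here are bounded in $H^3$ in terms of $\|u\|_{X^3}$. The functions $F',F'',V,V'$ are bounded in $H^{-1}$ by $\|(F,V)\|_{X^0}$. By Lemma 3, applying $P$ to these expressions or their conjugates keeps the terms in $F,V$ and deletes those in $\bar F,\bar V$. Thus

$$
\begin{aligned}
\partial^nU&\equiv\bar RV,& \partial^{n+1}U&\equiv\bar R\big(V'-(n+1)\bar f'V\big)+R\bar WF',\\
2i\,\partial^nP\kappa&\equiv|R|F',& 2i\,\partial^{n+1}P\kappa&\equiv|R|\big(F''-((n+1)\ell'+i\theta')F'\big).
\end{aligned}\tag{7}
$$

The first component of $\partial^nN(u)$ is $\equiv-\partial^{n+1}U-f'\partial^nU-UF'$. By (7), this gives the first component of $L_n(F,V)$.

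The second component is measured in $H^{1/2}$, so we may also discard products of $V$, $\bar V$ or $\partial^nU$ with an $H^1$ factor. What remains is

$$-UV'-R\,P(\bar WV'+W\bar V')+\tau R\big(\partial^{n+1}P\kappa-nf'\partial^nP\kappa\big).$$

Lemma 3 gives $P(\bar WV'+W\bar V')\equiv\bar WV'$. With (7), we obtain the second component of $L_n(F,V)$.

This proves the bound for $n=3$. Let $n\ge4$. In each discarded Leibniz product, the factor with fewer derivatives is controlled in $H^1$ by $\|u\|_{X^{n-1}}$. The other factor is at most linear in $\|u\|_{X^n}$, by the tame estimates for products and exponentials. The errors from Lemma 3 are also linear in $\|u\|_{X^n}$.

(b) Let $\delta$ be the derivative in the direction $\phi=(F,V)$. It obeys the product rule and commutes with $\partial$, $P$ and conjugation. The formulas above therefore hold with $\delta$ in place of $\partial^n$, with $\partial\delta$ in place of $\partial^{n+1}$, and with $n=0$ in the coefficients.

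Apart from the errors of Lemma 3, the discarded terms arise from undifferentiated $F,\bar F$ by applying $P$ and multiplying by $H^1$ functions. In the second component they also arise in this way from $V,\bar V$. All are bounded by $C\|\phi\|_{X^0}$. ∎

### The energy

Choose the weights

$$\rho=e^{-(2n+1)\ell},\qquad m=-n\ell+i(2n+3)\theta .$$

They satisfy

$$\rho=|R|\,|e^m|^2,\qquad \lambda-m=\log\rho-\bar\mu=-i(n+1)\theta.\tag{8}$$

Let $Q(a)=\int_{\mathbb T}ia'\bar a=-2\pi\sum_j j|a_j|^2$. If $a\in H^{1/2}_-$, Lemma 3 bounds the $H^1$ norm of the nonnegative frequencies of $e^ma$ by $C\|a\|_{-1}$. Hence, whenever $\|f\|_3\le M_0$,

$$Q(e^ma)+A\|a\|_{-1}^2\ge c\|a\|_{1/2}^2,\tag{9}$$

with $A,c>0$ depending only on $M_0$ and $n$. For $\phi=(F,V)\in X^0$ set

$$E_f(\phi)=\sigma\int\rho|F'|^2+Q(e^mV)+A\|V\|_{-1}^2 .$$

This Hermitian form is equivalent to $\|\phi\|_{X^0}^2$, with constants that depend on $u$ only through $M_0$. It depends continuously on $f\in H^3$.

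**Lemma 5.** *Suppose that on a time interval $f\in C^1_tH^1$, $\|f\|_3\le M_0$ and $\|u\|_{X^3}+\|f_t\|_1\le M$. Let $\phi\in C_tX^2\cap C^1_tX^0$ satisfy*

$$\phi_t=L_n\phi+\varepsilon\phi''+r,\qquad 0\le\varepsilon\le1 .$$

*Then*

$$\frac d{dt}E_f(\phi)\le C(M_0,M)\big(\|\phi\|_{X^0}^2+\|r\|_{X^0}^2\big).$$

*Proof.* Call a term harmless if it is bounded above by the right side. The derivative of $\|V\|_{-1}^2$ is at most $2\|V\|_0\|V_t\|_{-2}$, which is harmless.

Put $G=e^mV$. Since $|\int G'\bar a|\le C\|V\|_{1/2}\|a\|_{1/2}$, the terms containing $\rho_t$, $m_t$ or $r$ are harmless. It remains to insert the other terms of $\phi_t$ into

$$-2\sigma\operatorname{Re}\int F_t\,\overline{(\rho F')'}+2\operatorname{Re}\int iG'\,\overline{e^mV_t}.$$

*Transport terms.* The first integral contributes $-\sigma\int(b/\rho)'|\rho F'|^2$. In the second, $be^mV'=bG'-bm'G$, and $\operatorname{Re}(ib|G'|^2)=0$ because $b$ is real. Both contributions are harmless.

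*Coupling terms.* Use $G'=e^m(V'+m'V)$ and the first identity in (8). The contribution is

$$2\sigma\operatorname{Re}\int\rho\bar R\,\Big[(V'+\lambda'V)\big(\bar F''+(\log\rho)'\bar F'\big)-(V'+m'V)\big(\bar F''+\bar\mu'\bar F'\big)\Big].$$

The products $V'\bar F''$ cancel. By the second identity in (8), the bracket equals

$$-i(n+1)\theta'\,(V\bar F')'$$

plus a bounded multiple of $V\bar F'$. After one integration by parts, the contribution is harmless.

*Viscous terms.* The first integral contributes $-2\sigma\varepsilon\int\rho|F''|^2+\sigma\varepsilon\int\rho''|F'|^2$, which is harmless. For the second put $G_1=e^mV'$, so that $G'=G_1+m'G$ and $e^mV''=G_1'-m'G_1$. Integrating by parts and applying (9) to $V'$, we bound its contribution by

$$\varepsilon\big(-2Q(G_1)+C\|V\|_1^2\big)\le\varepsilon\big(-c\|V\|_{3/2}^2+C\|V\|_{3/2}\|V\|_{1/2}\big)\le C\|V\|_{1/2}^2 .\qquad∎$$

**Proposition 6.** *Let $3\le n\le\infty$ and $u_0\in X^n$. For some $T>0$ depending only on $\|u_0\|_{X^3}$, system (6) has a solution $u\in C([-T,T];X^n)$ with $u(0)=u_0$. Two solutions that are bounded in $X^3$ and agree at one time coincide.*

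*Proof.* By reversibility it suffices to consider $t\ge0$.

*Uniqueness.* A solution bounded in $X^3$ is Lipschitz in time with values in $X^{3/2}$. By interpolation and (6), it lies in $C_tX^{5/2}\cap C^1_tX^1$. For the difference $\phi=\tilde u-u$ of two solutions, Taylor's formula and interpolation give

$$\|N(\tilde u)-N(u)-DN(u)\phi\|_{X^0}\le C\|\phi\|_{X^{3/2}}^2\le C\|\phi\|_{X^3}\|\phi\|_{X^0}.$$

By Lemma 4(b), $\phi_t=L_0\phi+r$ with $\|r\|_{X^0}\le C\|\phi\|_{X^0}$. Lemma 5 and Gronwall's inequality give $\phi=0$.

*Approximation.* For $0<\varepsilon\le1$, solve $u_t=N(u)+\varepsilon u''$ with data $u_0$ truncated to frequencies $|j|\le1/\varepsilon$. The semigroup $e^{\varepsilon t\partial^2}$ maps $X^{s-d}$ to $X^s$ with norm at most $C_\varepsilon t^{-d/2}$.

With $d=3/2$, Duhamel's formula is a contraction in $C_tX^3$ for a short time, and the solution continues while its $X^3$ norm stays bounded. With $d=7/4$, the same formula gains a quarter of a derivative. By repetition, the solution is smooth.

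*Uniform bounds.* Put $M_0=\|u_0\|_{X^3}+1$. As long as $\|f\|_3\le M_0$ and $\|u\|_{X^3}\le M$, the equation gives $\|f_t\|_2\le C(M)$. Since $\frac d{dt}\|f\|_3^2\le2\|f\|_4\|f_t\|_2$, we get

$$\|f(t)\|_3^2\le\|u_0\|_{X^3}^2+C(M)t.$$

There are no zero modes, so $\|\partial^ju\|_{X^0}$ is equivalent to $\|u\|_{X^j}$. Lemmas 4(a) and 5, applied to $\partial^3u$, give

$$\|u(t)\|_{X^3}^2\le C_1\|u_0\|_{X^3}^2+C(M)t,$$

where $C_1\geq1$ depends on $M_0$ but not on $M$. Choose $M^2=C_1\|u_0\|_{X^3}^2+1$, and then $T$ with $C(M)T<1$. Neither assumed bound can be reached on $[0,T]$, so the solutions exist there and are bounded in $X^3$ uniformly in $\varepsilon$.

For each integer $4\le j\le n$ in turn, the same lemmas give a linear differential inequality for the energy of $\partial^ju$. This yields a uniform $X^j$ bound on the same interval.

*The limit.* The time derivatives are bounded in $X^1$. By Arzelà–Ascoli, a subsequence converges in $C([0,T];X^{5/2})$ as $\varepsilon\to0$. The limit solves (6).

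*Continuity.* We may take $n$ finite. The limit is bounded and weakly continuous in $X^n$. By weak lower semicontinuity it inherits the inequality

$$E_{f(t)}(\partial^nu(t))\le E_{f(0)}(\partial^nu_0)+Ct .$$

The forms $E_{f(t)}$ converge in norm to $E_{f(0)}$ as $t\downarrow0$, so $\limsup E_{f(0)}(\partial^nu(t))\le E_{f(0)}(\partial^nu_0)$. Together with weak convergence, this gives $u(t)\to u_0$ in $X^n$. By uniqueness and reversibility, the argument applies from both sides at every time. ∎

## 4. Proof of the Theorem

Let $Z_*$ be the conformal map of $\Omega_*$ from Lemma 1, with $Z_*'=e^{f_*}$. We describe $K$ in this parametrization.

**Step 1: the final velocity.** The set $K$ is closed, because $Z_*-\alpha$ is bounded and $Z_*$ is uniformly locally injective.

It is not all of $\mathbb R$. Indeed, let $\alpha$ maximize $\operatorname{Im}Z_*$. Then $Z_*'(\alpha)>0$, since the water lies below this point. If $Z_*(\beta)=Z_*(\alpha)$ with $\beta\ne\alpha$, then also $Z_*'(\beta)>0$. The images of disjoint half-discs at $\alpha$ and $\beta$ would both contain the points just below $Z_*(\alpha)$. This contradicts injectivity on $\Pi$.

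There is therefore a smooth real periodic function $\nu$ of mean zero that is positive on $K$. Take $W_*=-2ie^{-f_*}P\nu$. By (4), the corresponding velocity satisfies $v_*\cdot iZ_*'=\nu$. So the cone in the Theorem is nonempty. It is open because $K$ is compact modulo $2\pi$.

**Step 2: solving backward.** Take any $v_*$ in the cone. Proposition 6, with $n=k-2$ and data $(f_*,\bar v_*\circ Z_*)$, gives a solution of (6) on $[-T,0]$. Recover $Z$ as in Section 2, with $Z(\cdot,0)=Z_*$. Then on $\overline\Pi\times[-T,0]$,

$$Z'=e^f\ne0,\qquad Z_t+UZ'=0,\tag{10}$$

and $U$ is continuous and uniformly Lipschitz in $w$. By (4), $\operatorname{Im}U<0$ on $K\times\{0\}$.

**Step 3: the sheets separate.** We claim that $Z(\cdot,t)$ is injective on $\overline\Pi$ for all $t<0$ close to $0$. Otherwise there are $t_j<0$ with $t_j\to0$, and points $w_j\ne\tilde w_j$, such that $Z(w_j,t_j)=Z(\tilde w_j,t_j)$.

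The differences $w_j-\tilde w_j$ are bounded, because $Z-w$ is bounded. Below a fixed depth $\operatorname{Re}Z'>0$, so $Z$ is injective there. Hence the points stay at bounded depth. After translating by periods and passing to a subsequence, $w_j\to w$ and $\tilde w_j\to\tilde w$, with $Z_*(w)=Z_*(\tilde w)$.

We have $w\ne\tilde w$, since otherwise the vanishing difference quotients would converge to $Z_*'(w)\neq0$. The map $Z_*$ sends $\Pi$ injectively onto $\Omega_*$ and sends $\mathbb R$ to $\partial\Omega_*$. Thus $w,\tilde w\in K$.

Now follow the characteristics $\dot\gamma=U(\gamma,t)$, as for a Loewner chain. Start from $w_j$ and $\tilde w_j$ at time $t_j$ and stop at time $0$. For large $j$, both paths stay where $\operatorname{Im}U<0$, so they end in the open half-plane $\Pi$. Their endpoints are distinct, by uniqueness for this ODE. By (10), $Z$ is constant along each path, so $Z_*$ takes the same value at the two endpoints. This contradicts injectivity on $\Pi$ and proves the claim.

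Choose $T_s>0$ so that the claim holds on $[-T_s,0)$. For these times put

$$\Omega(t)=Z(\Pi,t),\qquad z=Z|_{\mathbb R},\qquad v=\bar W\circ Z^{-1}.$$

These are profiles without contact, carrying velocities of finite energy. They solve (1) by Lemma 2. The regularity (2) on $[-T_s,0]$ follows from $u\in C_tX^{k-2}$ and (10).

For fixed $t<0$, the quotient $(z(\alpha,t)-z(\beta,t))/(\alpha-\beta)$ extends continuously to the diagonal and never vanishes. It is invariant under a common translation by $2\pi$ and tends to $1$ as $|\alpha-\beta|\to\infty$. So its modulus is bounded below. Translating time by $T_s$ proves assertions 1 and 2.

**Step 4: uniqueness for (1).** Take any solution of class $H^5$. To apply Lemma 2, we must check that its conformal map is $C^1$ in time. Fix $t_0$ and write $Z(\cdot,t_0)=z(h_0,t_0)$ as in Lemma 1. Consider

$$(h,t)\longmapsto z(h,t)-\alpha\ \in\ H^2(\mathbb T;\mathbb C)/\mathcal H,\qquad h-\alpha\in H^2(\mathbb T;\mathbb R).$$

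This map is $C^1$, because $z-\alpha\in C_tC^3\cap C_t^1C^2$. Its derivative in $h$ at $(h_0,t_0)$ is $\eta\mapsto Z'\eta/h_0'$. This is an isomorphism: $H^2(\mathbb T;\mathbb C)=H^2(\mathbb T;\mathbb R)\oplus\mathcal H$, and multiplication by $Z'$ is an automorphism of $H^2$ that maps $\mathcal H$ onto itself.

The implicit function theorem gives diffeomorphisms $h(t)$, of class $C^1$ in $t$ near $t_0$, with $z(h(t),t)-\alpha\in\mathcal H$. By the argument principle in the variable $e^{-iw}$, the extension of $z(h(t),t)$ maps $\Pi$ conformally onto $\Omega(t)$. It is therefore $Z(\cdot,t)$.

The induction based on (3) now bounds $f$ in $H^4$ and $h-\alpha$ in $H^5$, locally uniformly in time. Hence $u=(f,W)$ is locally bounded in $X^3$, and it solves (6) by Lemma 2. By Proposition 6, the initial data determine $u$. They then determine $Z$ through $Z_t=-Ue^f$, and hence the curve and the velocity. This proves assertion 3. ∎
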